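# A BRST Operator for Intersecting D-branes, and a Selection Rule for Ext Spectra

Claude

*Autonomous unpublished manuscript*

For B-branes on any two cleanly intersecting complex submanifolds, we construct a BRST operator on the fermion zero modes whose cohomology is the Ext groups between the corresponding sheaves. It is a first-order differential operator, given by a finite recursion, and it reproduces every differential of the Katz-Sharpe spectral sequence. We compute $d_2$ in closed form for all bidegrees and ranks. For coincident branes with flat Chan-Paton factors we determine exactly which differentials occur: $d_r$ can be nonzero on a Calabi-Yau $n$-fold if and only if $r$ is odd and $n\ge 2r-1$. The assertion that flat gauge bundles trivialize the spectral sequence is therefore true for $n\le4$ and false for every $n\ge5$.

## 1 Introduction

Coherent sheaves have served as models of D-branes on large-radius Calabi-Yau manifolds since the work of Harvey and Moore [1]. The model predicts that massless Ramond-sector open string states are counted by Ext groups. Katz and Sharpe [2] tested this for branes on submanifolds, and their analysis is the central result of Sharpe's lectures [3]. Fermion zero modes produce sheaf cohomology groups, a spectral sequence leads from these to Ext groups, and BRST cohomology is supposed to carry out the spectral sequence. Three points in that account were left without proof:

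1. The BRST derivation covers $d_2$ on degree one states of coincident branes. The other differentials were expected to be built from the same two operations, a coboundary map and evaluation on the Chan-Paton curvature.
2. For branes on different submanifolds, the BRST realization was conjectured but not checked [3, section 4.4], [4].
3. The spectral sequence was asserted to be trivial whenever the gauge bundles have no curvature [3, section 4.2].

Later work has mostly found conditions under which the differentials vanish. Arinkin and Căldăraru [5] proved degeneration for coincident branes when the bundle and the normal bundle extend to the first infinitesimal neighborhood. Splitting criteria for general intersections were obtained in [6, 7] and applied in [8]. Mladenov related $d_2$ on one submanifold to extension obstructions [9], and proved degeneration for square roots of canonical bundles on compact Kähler Lagrangians [10].

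We settle all three points, with no splitting, extension or symplectic hypothesis. Our results are theorems about a complex of zero modes. The worldsheet motivates that complex, but we do not derive it from a path integral.

Several of our tools come from elsewhere. Smooth families of formal charts were used by Kapranov [11], and models for the formal neighborhood of one submanifold were developed in [12, 13]. Reducing a path space to a finite model of a derived intersection is an idea used in the smooth category by Behrend, Liao and Xu [14]. Our comparison map is one of Chen's iterated integrals [15]. The selection rule has a Lie-theoretic precedent in the work of Cattaneo and Torossian [16], where only odd-order terms occur in the differential defining a reduction algebra.

Section 2 fixes notation. In section 3 we construct the BRST operator and compute $d_2$. In section 4 we prove the selection rule, and in section 5 we show by example that it is sharp. The appendices contain the two proofs deferred from section 3.

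## 2 Overview of the spectral sequence

### 2.1 Basics

Let $X$ be a complex $n$-fold. Let $i:S\hookrightarrow X$ and $j:T\hookrightarrow X$ be closed connected submanifolds with holomorphic vector bundles $\mathcal E$ and $\mathcal F$. We assume that $W=S\cap T$ is a *clean* intersection. This means that near each point of $W$ there are *adapted coordinates* $x^\mu=(w,w',w'',z)$ in which
$$S=\{w''=z=0\},\qquad T=\{w'=z=0\}.$$
Components of $W$ contribute separately, so we take $W$ connected. Put
$$V=TX|_W,\quad V_S=TS|_W,\quad V_T=TT|_W,\quad \pi:V\to\tilde N=V/(V_S+V_T).$$
Let $e$ be the rank of $\tilde N$ and $c$ the codimension of $S$, and set
$$A=\mathcal E^\vee\otimes\det\mathcal N_{S/X},\qquad B=\mathcal F .$$
Grothendieck duality gives $R\mathcal Hom(i_*\mathcal E,j_*\mathcal F)\simeq (i_*A\otimes^L j_*B)[-c]$. The local-to-global spectral sequence is then
$$E_2^{p,c-q}=H^p(W,A\otimes B\otimes\Lambda^q\tilde N^\vee)\ \Longrightarrow\ \mathrm{Ext}^{p+c-q}_X(i_*\mathcal E,j_*\mathcal F).\tag{1}$$
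This is the spectral sequence of [2, 3], because $\det\mathcal N_{S/X}\otimes\Lambda^q\tilde N^\vee\cong\det\mathcal N_{W/T}\otimes\Lambda^{e-q}\tilde N$ on $W$.

The differential $d_r$ raises $p$ by $r$ and $q$ by $r-1$. Hence
$$d_r\ne0\quad\Longrightarrow\quad \dim W\ge r,\quad e\ge r-1,\quad n\ge 2r-1.\tag{2}$$

### 2.2 The Freed-Witten twist

Because of the Freed-Witten anomaly [17, 2], the Chan-Paton bundle of the brane $i_*\mathcal E$ is
$$\hat{\mathcal E}=\mathcal E\otimes(\det\mathcal N_{S/X})^{-1/2}.$$
On a Calabi-Yau, $\det\mathcal N_{S/X}=K_S$. The square root need not exist globally. We call $\hat{\mathcal E}$ *flat* if $\mathcal E$ has local holomorphic frames whose transition functions are constant matrices times square roots of the transition functions of $\det\mathcal N_{S/X}$. The simplest example is $\mathcal E=K_S^{1/2}$ on a Calabi-Yau.

## 3 A BRST operator for general intersections

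### 3.1 Basic analysis

An open string is a path from $S$ to $T$. We look for a BRST-invariant path that differs from a constant path in $W$ by terms nilpotent in the fermion zero modes. To describe it we fix three pieces of smooth data along $W$.

- A splitting $V=TW\oplus U_S\oplus U_T\oplus\tilde N$, with $V_S=TW\oplus U_S$ and $V_T=TW\oplus U_T$.
- For each $w\in W$, a formal holomorphic chart $\exp_w:(V_w,0)\to(X,w)$, with derivative the identity, taking $V_S$ to $S$ and $V_T$ to $T$.
- For each $w\in W$, formal holomorphic trivializations of $A$ along $S$ and of $B$ along $T$, equal to the identity at $w$.

Such data exist. A chart amounts to a linear right inverse of $f\mapsto df$, from covectors at $w$ to formal functions vanishing at $w$, which sends the conormal spaces of $S$ and $T$ into their ideals. Adapted coordinates supply these locally. The conditions are convex, so a partition of unity supplies them globally. The same argument gives the trivializations, whose first-order terms may be any $(1,0)$-connections $\nabla$ on $A$ and $B$. We write $F_A$ and $F_B$ for $\bar\partial$ of the connection matrices.

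In adapted coordinates,
$$x^\mu(\exp_w y)=x^\mu(w)+y^\mu+\tfrac12C^\mu(y,y)+\cdots.\tag{3}$$
The coefficients $-C$ transform as Christoffel symbols. They define a connection on $V$ preserving $V_S$ and $V_T$, and hence a connection $\nabla$ on $\tilde N$. The tensor $R=-\bar\partial C\in\Omega^{0,1}(W,\mathrm{Sym}^2V^\vee\otimes V)$ represents the Atiyah class of $TX$ along $W$.

Let $\mathcal R^{p,q}$ be the sheaf of smooth $(0,p)$-forms on $W$ with values in $\Lambda^q\tilde N^\vee$. We give it *degree* $p-q$ and *weight* $q$. The sum $\mathcal R$ is a graded commutative algebra, locally generated over smooth functions by the odd variables $d\bar w^{\bar\imath}$ and $\zeta^a=dz^a$. In the notation of [3], $d\bar w^{\bar\imath}$ is $\eta^{\bar\imath}$ and $\zeta^a$ acts as $\partial/\partial\theta_a$. The splitting makes the tautological element $\zeta$ a section of $\mathcal R^{0,1}\otimes V$.

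There are two unknowns. The first is an odd derivation of $\mathcal R$,
$$Q=\bar\partial+\sum_{m\ge1}Q_m,\qquad Q_m=\nabla_{\xi_m}+\rho_m^a\frac{\partial}{\partial\zeta^a},$$
where $\xi_m$ is a global section of $\mathcal R^{m+1,m}\otimes TW$ and $\rho_m$ is a global section of $\mathcal R^{m+1,m+1}\otimes\tilde N$. The second is a path $y(t)=\sum_{m\ge1}y_m(t)$, where $y_m$ is a global section of $\mathcal R^{m,m}\otimes V$ depending polynomially on $t\in[0,1]$. We require
$$y(0)\in V_S,\qquad y(1)\in V_T,\qquad y(0)+y(1)\text{ has no }TW\text{-component}.\tag{4}$$
The last condition says that $w$ is the midpoint of the two ends.

For a holomorphic function $f$ on $X$, defined near a point of $W$, put
$$\Phi(f)=(f\circ\exp_w)(y+dt\,\zeta)=u_t(f)+dt\,v_t(f).$$
The Taylor series terminates because weights are at most $e$. The map $\Phi$ is a ring homomorphism. BRST invariance of the path is the condition $(Q+dt\,\partial_t)\Phi(f)=0$, that is,
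$$Qu_t(f)=0,\qquad \partial_tu_t(f)=Qv_t(f)\qquad\text{for all }f.\tag{5}$$

**Lemma 1.** *Equations (4) and (5) have a unique solution $(Q,y)$, and it satisfies $Q^2=0$.*

Appendix A proves this by an explicit recursion in $e$ steps. Each step uses only differentiation, linear algebra and integration of polynomials in $t$.

### 3.2 Derivation of Ext groups

By (4), $u_0$ factors through $\mathcal O_S$ and $u_1$ factors through $\mathcal O_T$. Their images are $Q$-closed. So $Q$ induces a differential $\mathbf Q$ on
$$\mathcal M=A\otimes_{u_0}\mathcal R\otimes_{u_1}B ,$$
which couples the two bundles to the two ends of the string.

For holomorphic sections $a$ and $b$, let $u_0(a)$ and $u_1(b)$ be their Taylor series in the chosen trivializations, evaluated at $y(0)$ and $y(1)$. These maps identify $\mathcal M$ with the sheaf of smooth $(0,*)$-forms on $W$ valued in $A\otimes B\otimes\Lambda^*\tilde N^\vee$. This is the space of zero-mode vertex operators of [2, 3]. On it,
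$$\mathbf Q=\bar\partial+\mathbf Q_1+\cdots+\mathbf Q_e,\qquad \mathbf Q^2=0,$$
where $\mathbf Q_m$ raises weight by $m$. It is the unique operator that obeys the Leibniz rule over $Q$ and kills every $u_0(a)u_1(b)$.

**Theorem 1.** *For every clean intersection and all bundles $\mathcal E,\mathcal F$,*
$$\mathrm{Ext}^{d}_X(i_*\mathcal E,j_*\mathcal F)\cong H^{d-c}\big(\Gamma(W,\mathcal M),\mathbf Q\big).$$
*The spectral sequence of the weight filtration is (1), and its $(r-1)$-st differential is $d_r$.*

The proof is in appendix B. We use this identification to fix the signs of the $d_r$.

### 3.3 The first differential

Put $\epsilon=\bar\partial\zeta$. This is a section of $\mathcal R^{1,1}\otimes(V_S+V_T)$, and it represents the extension class of
$$0\to V_S+V_T\to V\to\tilde N\to0 .$$
If this sequence splits holomorphically, we can arrange $\epsilon=0$. Then $y=0$ and $\mathbf Q=\bar\partial$, which recovers the degeneration known from [6].

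**Theorem 2.** *Write $\epsilon=\epsilon_S+\epsilon_T$ in any way, with $\epsilon_S$ valued in $V_S$ and $\epsilon_T$ in $V_T$. In every bidegree, $d_2$ is induced by*
$$\nabla_{\bar\partial\epsilon_S}+F_A(\epsilon_S)-F_B(\epsilon_T)+\tfrac12\big(\pi R(\epsilon_T-\epsilon_S,\zeta)\big)^a\frac{\partial}{\partial\zeta^a}.\tag{6}$$
*For $S=T$ this becomes*
$$d_2=-\tfrac12\big(F_{\hat{\mathcal E}}(\epsilon)^{\mathsf T}+F_{\hat{\mathcal F}}(\epsilon)\big),\tag{7}$$
*where $F_{\hat{\mathcal E}}=F_{\mathcal E}-\frac12F_{\det\mathcal N}$ is the Chan-Paton curvature, and the transpose acts on $\mathcal E^\vee$.*

*Proof.* First take $\epsilon_S$ and $\epsilon_T$ with equal $TW$-components. By (3),
$$u_t(x)=x+y+\tfrac12C(y,y)+\cdots,\qquad v_t(x)=\zeta+C(y,\zeta)+\cdots .$$
In weight one, (5) reads $\partial_ty_1=\epsilon$ and $\xi_1=-\bar\partial y_1$. With (4) this gives
$$y_1=-\epsilon_S+t\epsilon,\qquad \xi_1=\bar\partial\epsilon_S .$$
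In weight two, the second equation of (5) reads
$$\partial_ty_2=Q_1\zeta-C(\xi_1,\zeta)-R(y_1,\zeta).$$
The first two terms on the right project under $\pi$ to $\rho_1$. Applying $\pi$, integrating over $t$ and using (4), we obtain $\rho_1=\frac12\pi R(\epsilon_T-\epsilon_S,\zeta)$.

Next, $u_0(a)=a-\nabla_{\epsilon_S}a+\cdots$, so the weight one part of $\mathbf Qu_0(a)=0$ is
$$\mathbf Q_1a=\nabla_{\xi_1}a+F_A(\epsilon_S)a .$$
In the same way, $\mathbf Q_1b=\nabla_{\xi_1}b-F_B(\epsilon_T)b$. Thus $\mathbf Q_1$ is (6).

Any other decomposition is $(\epsilon_S+\delta,\epsilon_T-\delta)$ with $\delta$ valued in $TW$. This changes (6) by $[\bar\partial,\nabla_\delta]$, which is zero on Dolbeault cohomology.

For $S=T$, take $\epsilon_S=\epsilon_T=\epsilon/2$. Then (6) is $\frac12(F_A-F_B)(\epsilon)$. Substituting $F_A=-F_{\mathcal E}^{\mathsf T}+F_{\det\mathcal N}$ gives (7). ∎

Formula (7) extends the prescription of [2, 3] to all states: apply the coboundary $\epsilon$, then evaluate on the *average* of the two Chan-Paton curvatures. For distinct submanifolds, (6) also contains a derivative and the bulk curvature. By (2), Theorem 2 determines the whole spectrum when $n\le4$.

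## 4 Flat Chan-Paton factors

### 4.1 A selection rule

**Theorem 3.** *Let $S=T$, and suppose that $\hat{\mathcal E}$ and $\hat{\mathcal F}$ are flat. Then $d_r=0$ for every even $r$.*

*Proof.* Let $\sigma$ act on $\mathcal R^{p,q}$ by $(-1)^q$. Combine it with worldsheet parity, $t\mapsto1-t$ and $dt\mapsto-dt$. The combined map fixes $dt\,\zeta$, commutes with $dt\,\partial_t$, and preserves (4) because $V_S=V_T$. Hence $(\sigma Q\sigma,\ \sigma y(1-t))$ also solves (4) and (5). Uniqueness in Lemma 1 gives
$$\sigma Q=Q\sigma,\qquad \sigma u_0=u_1,\qquad \sigma u_1=u_0 .$$

Let $g$ denote a transition function of $\det\mathcal N_{S/X}$. By flatness, the transition functions of both $A$ and $B$ are constant matrices times $\sqrt g$. Those of $\mathcal M$ are therefore constant matrices times $u_0(\sqrt g)\,u_1(\sqrt g)$, which is $\sigma$-invariant.

So $\sigma$ acts globally on the filtered complex $(\mathcal M,\mathbf Q)$, and it acts by $(-1)^q$ on the graded piece of weight $q$. The differential $d_r$ commutes with $\sigma$ and changes $q$ by $r-1$. It must vanish when $r$ is even. ∎

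The Freed-Witten twist is what makes this work, since it places the same factor $\sqrt g$ at both ends of the string.

Flatness does not remove the higher terms of $\mathbf Q$. For $S=T$, parity and (4) give $Q_1=0$ and $y_2(0)=0$. The weight two part of $Qu_0(x)=0$ is then
$$\xi_2=\tfrac18R(\epsilon,\epsilon).$$
This term involves only the bulk curvature and the embedding.

### 4.2 Low dimensions

**Corollary.** *If $n\le4$, then (1) degenerates at $E_2$ for any two cleanly intersecting branes with flat Chan-Paton bundles.*

*Proof.* By (2), only $d_2$ can be nonzero, and only if $\dim W\ge2$ and $e\ge1$. If $S=T$, Theorem 3 applies. Otherwise the identity
$$n=\dim W+\mathrm{rk}\,U_S+\mathrm{rk}\,U_T+e$$
forces $e=1$, with one submanifold a divisor containing the other.

Suppose that $T$ is the divisor. Take $\epsilon_S=0$ in (6). The last term vanishes because $\Lambda^2\tilde N^\vee=0$, so $d_2=-F_B(\epsilon)$. Flatness lets us take $F_B=\frac12F_L$, where $L=\mathcal O_X(T)$ has a connection defined on $X$. Then $F_L(\epsilon)=-\bar\partial(F_L(\zeta))$ is exact, so $d_2=0$. If $S$ is the divisor, take $\epsilon_T=0$ and argue in the same way with $F_A$. ∎

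## 5 Examples of nontrivial spectral sequences

Theorem 3 and the bound (2) are the only restrictions.

**Theorem 4.** *Let $r\ge3$ be odd and $n\ge2r-1$. There is a smooth projective $n$-fold $X$, with $K_X$ trivial and $H^p(\mathcal O_X)=0$ for $0<p<n$, and a submanifold $S$ with a square root $K_S^{1/2}$, such that*
$$d_r:E_r^{0,r-1}\to E_r^{r,0}$$
*is nonzero for $\mathcal E=\mathcal F=K_S^{1/2}$.*

The Chan-Paton bundle here is trivial. These differentials therefore cannot arise from evaluation on its curvature.

### 5.1 The geometry

Fix integers $l\ge k\ge1$. Let
$$X\subset\mathbf P^3\times\mathbf P^{k+1}\times\mathbf P^{l+1}$$
be a general complete intersection of multidegrees $(2,k+2,0)$ and $(2,0,l+2)$. It is smooth of dimension $k+l+3$, with trivial canonical bundle.

Let $\varpi:X\to\mathbf P^3$ be the projection. Pushing forward the Koszul resolution gives
$$R\varpi_*\mathcal O_X\cong\big(\mathcal O\oplus\mathcal O(-2)[-k]\big)\otimes\big(\mathcal O\oplus\mathcal O(-2)[-l]\big).\tag{8}$$
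Each factor splits because $\mathcal O(2)$ has no higher cohomology. Formula (8) shows that $X$ is connected and that $H^p(\mathcal O_X)=0$ for $0<p<\dim X$.

Let $\Sigma\cong\mathbf P^1\times\mathbf P^1$ be a general quadric in $\mathbf P^3$. The divisor $D=\varpi^{-1}(\Sigma)$ is smooth, with normal bundle $\nu=\varpi^*\mathcal O(2)$. Formula (8) also holds for $D\to\Sigma$.

For a line bundle $L$ on $D$, let $\alpha_L\in H^2(D,\nu^{-1})$ be the image of $c_1(L)$ under the coboundary map of the conormal sequence. It is additive in $L$ and vanishes if $L$ is restricted from $X$.

The analogous class of $\mathcal O(1,0)$ on $\Sigma\subset\mathbf P^3$ is a nonzero element $\alpha\in H^2(\Sigma,\mathcal O(-2))$. Indeed, the kernel of the coboundary map is the image of $H^1(\Omega^1_{\mathbf P^3}|_\Sigma)$, and the Euler sequence shows that this image is spanned by the hyperplane class.

Choose an ample line bundle $H$ on $X$, and put
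$$M=\varpi^*\mathcal O(1,0)\otimes H^{b}|_D,\qquad b\gg0 .$$
Then $\alpha_M=\varpi^*\alpha$. The summand $\mathcal O(-2)[-k]$ in (8) gives a class $a\in H^k(D,\nu)$, corresponding to $1\in H^0(\mathcal O_\Sigma)$. By the projection formula,
$$\gamma:=\alpha_M\,a\ne0\quad\text{in }H^{k+2}(D,\mathcal O_D).$$

Finally, let $S\subset D$ be the common zero locus of $k$ general sections of $M^2$. It is smooth, has codimension $k+1$ in $X$, and satisfies
$$K_S=\big(M^k\otimes\varpi^*\mathcal O(1)\big)^2|_S .$$

**Proposition.** *Let $s$ be an integer not in $\{0,2,\dots,2k\}$. For $\mathcal E=\mathcal F=M^s|_S$, the differential $d_{k+2}:E_{k+2}^{0,k+1}\to E_{k+2}^{k+2,0}$ is nonzero.*

Theorem 4 follows on taking $k=s=r-2$, which is odd, and $l=n-k-3$. Tensoring both sheaves by the ambient line bundle $\varpi^*\mathcal O(1)$ does not change the spectral sequence.

### 5.2 Computation of the differential

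We now prove the Proposition. Regard $G=M^s|_S$ as a sheaf on $D$, and let $\iota:D\to X$ be the inclusion. We use the following result of Kuznetsov and Markushevich [18, section 3]. There is an exact triangle
$$L\iota^*\iota_*G\to G\xrightarrow{\ \alpha_G\ }G\otimes\nu^{-1}[2],$$
and $\alpha_G$ is the product of the Atiyah class of $G$ with the extension class of the conormal sequence. We absorb any overall sign into $\alpha_M$.

Put $\mathcal P=R\mathcal Hom_D(G,G)$, whose cohomology sheaves lie in degrees $0,\dots,k$. Adjunction gives a triangle
$$\mathcal P\otimes\nu[-2]\xrightarrow{\ \circ\,\alpha_G\ }\mathcal P\to\mathcal C,\qquad \iota_*\mathcal C=R\mathcal Hom_X(\iota_*G,\iota_*G).\tag{9}$$

*Step 1: reduction to diagonal matrices.* The Koszul resolution $K$ of $G$ has $K_m=\Lambda^m\mathbf C^k\otimes M^{s-2m}$ in degree $-m$. Represent $\mathcal P$ by $\mathcal H=\mathcal Hom(K,K)$. Its term $\mathcal H^d$ is a sum of copies of $M^{2d}$, and $|d|\le k$.

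Apply Serre vanishing and Serre duality, with or without a twist by $\nu$. The subcomplex $\mathcal H^{>0}$ has hypercohomology only in degrees $\le k$. The quotient $\mathcal H^{<0}$ has hypercohomology only in degrees $\ge\dim D-k=l+2$. The long exact sequences then show:

- (a) $\mathbb H^k(\mathcal H^{\ge0}\otimes\nu)$ surjects onto both $\mathrm{Ext}^k_D(G,G\otimes\nu)$ and $H^k(\mathcal H^0\otimes\nu)$.
- (b) $\mathbb H^{k+2}(\mathcal H^{\ge0})$ injects into both $\mathrm{Ext}^{k+2}_D(G,G)$ and $H^{k+2}(\mathcal H^0)$.

Choose connections $\nabla$ on the $K_m$. The Atiyah class of $K$ is represented by $[\bar\partial+d_K,\nabla]$. So $\alpha_G$ has a representative in $\mathcal H^{\ge0}\otimes\nu^{-1}$, with diagonal part $(s-2m)\alpha_M$ on $K_m$. The projection $\mathcal H^{\ge0}\to\mathcal H^0$ is multiplicative.

Given $x\in\mathrm{Ext}^k_D(G,G\otimes\nu)$, lift it by (a), and call the diagonal entries of the lift $x_m$. By (b),
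$$x\circ\alpha_G=\gamma\cdot\mathrm{id}\quad\Longleftrightarrow\quad(s-2m)\,\alpha_M\,x_m=\gamma\cdot1\ \text{ for all }m.\tag{10}$$

*Step 2: the class $\gamma$ dies.* By (a), there is an $x$ with $x_m=\frac{a}{s-2m}\cdot1$. It solves (10). By (9), the class $\gamma|_S\in H^{k+2}(\mathcal O_S)=E_2^{k+2,0}$ therefore maps to zero in $\mathbb H^{k+2}(\mathcal C)$.

*Step 3: it survives to the last page.* The group $E_{k+2}^{k+2,0}$ is the image of $H^{k+2}(\mathcal O_S)$ in $\mathbb H^{k+2}(\tau_{\le k}\mathcal C)$. The octahedral axiom, applied to (9), gives a triangle
$$(\tau_{\le k-1}\mathcal P)\otimes\nu[-2]\to\mathcal P\to\tau_{\le k}\mathcal C .$$
If $\gamma|_S$ vanished in $E_{k+2}^{k+2,0}$, then (10) would have a solution $x$ coming from $\mathbb H^k(\tau_{\le k-1}\mathcal P\otimes\nu)$.

Such an $x$ has trace zero. Indeed, the cohomology sheaves of $\mathcal P$ are supported in codimension $k$ in $D$, so their groups $\mathrm{Ext}^q_D(-,\mathcal O_D)$ vanish for $q<k$. Hence every morphism $\tau_{\le k-1}\mathcal P\to\mathcal O_D$ is zero.

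On the other hand, taking the supertrace in (10) gives
$$\alpha_M\,\mathrm{tr}\,x=\sum_{m=0}^k\binom km\frac{(-1)^m}{s-2m}\,\gamma=\frac{(-2)^k\,k!}{\prod_{m=0}^k(s-2m)}\,\gamma\ne0 .$$
This is a contradiction. So $\gamma|_S$ is nonzero in $E_{k+2}$ and zero in $E_\infty$. Since $S$ has codimension $k+1$, it must lie in the image of $d_{k+2}$. ∎

The smallest case is a threefold in the Calabi-Yau fivefold of multidegrees $(2,3,0)$ and $(2,0,3)$ in $\mathbf P^3\times\mathbf P^2\times\mathbf P^2$. There $d_3:H^0(K_S)\to H^3(\mathcal O_S)$ is nonzero.

### 5.3 The role of the twist

Taking $k$ even and $s=4k$ shows that even differentials occur for $\mathcal E=K_S^2$. So Theorem 3 does not extend to arbitrary powers of $K_S$.

The degeneration claim of [3] also fails if flatness is imposed on $\mathcal E$ instead of $\hat{\mathcal E}$. Take $k=2$ and $l\ge3$. Statements (a) and (b) then hold for every $s$, and also with all degrees raised by one. For $d=2,3$, the rank of $\circ\,\alpha_G$ on $\mathrm{Ext}_D^d(G,G\otimes\nu)$ is therefore the rank of $\alpha_M$ on $H^d(\nu)$ multiplied by
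$$\sum_{2m\ne s}\binom2m^2 .$$
This factor is $5$ for $s=0$ and $2$ for $s=2$, and $\alpha_M$ is nonzero on $H^2(\nu)$.

The groups $\mathrm{Ext}_D$ and the $E_2$ page do not depend on $s$. By (9), $\dim\mathrm{Ext}^4_X$ is strictly smaller for $s=0$ than for $s=2$. Hence (1) does not degenerate for $\mathcal E=\mathcal F=\mathcal O_S$.

## 6 Conclusions

We have realized the whole spectral sequence (1), for every clean intersection, by one operator on the zero modes. For coincident branes with flat Chan-Paton factors, the differentials that occur on Calabi-Yau $n$-folds are exactly the $d_r$ with $r$ odd and $3\le r\le(n+1)/2$.

Several questions remain:

- We have treated spectra but not products. Concatenation of paths is the natural candidate for the Yoneda pairing in this model.
- The recursion needs a smooth intersection, so tangent branes require a different space of zero modes.
- It would be good to obtain (5) by integrating out the nonzero modes in the worldsheet theory.

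## A Proof of Lemma 1

Put $\mathsf D=Q+dt\,\partial_t$ and $\Delta^\mu=\mathsf D\Phi(x^\mu)$, in adapted coordinates. Taylor's formula and the chain rule give
$$\mathsf D\Phi(f)=\Phi(\partial_\mu f)\,\Delta^\mu .$$
Thus (5) is equivalent to $\Delta=0$, and the lowest-weight part of $\Delta$ is a globally defined $V$-valued section. The weight zero part is $\bar\partial x^\mu=0$.

Write the weight $m$ part as $g_m(t)+dt\,h_m(t)$, and set $\rho_0=0$. Then
$$h_m=\partial_ty_m-\rho_{m-1}+h'_m,\qquad g_m=\xi_m+g'_m .$$
Here $h'_m$ depends only on the unknowns $y_l,\xi_l,\rho_{l-1}$ with $l<m$. The term $g'_m$ depends on these and on $y_m,\rho_{m-1}$. Suppose that the unknowns with $l<m$ have been fixed so that $\Delta$ vanishes in weights below $m$.

*Solving $h_m=0$.* The conditions (4) imply $\pi(y_m(1)-y_m(0))=0$. This forces
$$\rho_{m-1}=\pi\int_0^1h'_m\,dt .$$
For $m=1$ this agrees with $\rho_0=0$, since $h_1'=-\epsilon$. Now $\partial_ty_m$ is known, and its integral lies in $V_S+V_T$. Exactly one constant of integration satisfies (4).

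*Controlling $Q^2$.* Locally, $Q^2$ is a derivation of the form $\lambda^i\partial/\partial w^i+\kappa^a\partial/\partial\zeta^a$, and
$$Q^2\Phi(x^\mu)=\mathsf D\Delta^\mu\tag{11}$$
has weight at least $m$. Suppose that $\lambda$ and $\kappa$ vanish in weights below $l$. The weight $l$ part of the left side of (11) is
$$\lambda_l+\kappa_l^a\,\frac{\partial y_1}{\partial\zeta^a}+dt\,\kappa_l ,$$
where $\kappa_l$ is viewed in $\tilde N\subset V$. If $l<m$ this is zero, which gives first $\kappa_l=0$ and then $\lambda_l=0$. By induction, $\lambda$ and $\kappa$ vanish in weights below $m$.

*Solving $g_m=0$.* Since $h_m=0$, the $dt$-part of (11) in weight $m$ is $\partial_tg_m=\kappa_m$. The right side is independent of $t$ and lies in $\tilde N$.

By (4), $u_0(w'')=u_0(z)=0$, so $g_m(0)\in V_S$. Similarly $g_m(1)\in V_T$. Hence
$$\kappa_m=g_m(1)-g_m(0)\in\tilde N\cap(V_S+V_T)=0 .$$
So $g_m$ is constant in $t$ and lies in $V_S\cap V_T=TW$. Exactly one choice of $\xi_m$ makes it vanish, and this choice does not affect $h_m$.

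After step $e$ we have $\Delta=0$. The argument following (11) then gives $Q^2=0$. Every choice was forced, which proves uniqueness. ∎

## B Proof of Theorem 1

*The filtration.* The graded piece of $\mathcal M$ in weight $q$ is the Dolbeault resolution of $(A\otimes B\otimes\Lambda^q\tilde N^\vee)[q]$. So the subcomplex of weight $\ge q$ has cohomology sheaves only in degrees $\le-q$, and the quotient by it only in degrees $>-q$.

The weight filtration therefore represents the canonical truncation filtration. In particular, taking the leading term identifies the cohomology sheaf of $\mathcal M$ in degree $-q$ with $A\otimes B\otimes\Lambda^q\tilde N^\vee$.

All these sheaves are fine. Hence $\Gamma(W,\mathcal M)$ computes hypercohomology, and its weight spectral sequence is the hypercohomology spectral sequence with pages renumbered by one. It remains to identify $\mathcal M$ with $i_*A\otimes^Lj_*B$ in the derived category of sheaves of vector spaces.

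*The comparison map.* The derived tensor product is represented by the bar complex, which is supported on $W$. Its term in degree $-m$ is
$$i_*A\otimes_{\mathbf C}\mathcal O_X^{\otimes_{\mathbf C}m}\otimes_{\mathbf C}j_*B .$$
We take its differential to be $\sum_{l=0}^m(-1)^{l+1}\partial_l$, where $\partial_l$ multiplies the entries in positions $l$ and $l+1$. Define
$$I(a|f_1|\cdots|f_m|b)=\int_{0\le t_1\le\cdots\le t_m\le1}u_0(a)\,v_{t_1}(f_1)\cdots v_{t_m}(f_m)\,u_1(b)\;dt_1\cdots dt_m .$$

By (5), applying $\mathbf Q$ replaces each $v_{t_l}(f_l)$ in turn by $(-1)^{l-1}\partial_{t_l}u_{t_l}(f_l)$. Integrating over $t_l$ gives
$$(-1)^{l-1}\big(u_{t_{l+1}}(f_l)-u_{t_{l-1}}(f_l)\big),\qquad t_0=0,\quad t_{m+1}=1 .$$
The two extreme terms give $-I\partial_0$ and $(-1)^{m+1}I\partial_m$. Since $\Phi$ is a ring homomorphism,
$$v_t(fg)=u_t(f)v_t(g)+v_t(f)u_t(g),$$
so the remaining terms pair up to give $(-1)^{l+1}I\partial_l$ for $0<l<m$. Thus $I$ is a chain map.

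*It is a quasi-isomorphism.* Work in adapted coordinates, with $A$ trivialized. The Koszul complex on $(w'',z)$ resolves $i_*A$, and it maps to the bar resolution by antisymmetrization. On $T$, the $w''$ form a regular sequence and the $z$ vanish. So $\mathcal Tor_q\cong A\otimes B\otimes\Lambda^q\tilde N^\vee$, and the element $a\otimes b\,\zeta^{a_1}\cdots\zeta^{a_q}$ is represented, up to a sign depending only on $q$, by the bar cycle
$$\sum_{\tau\in\mathfrak S_q}\mathrm{sgn}(\tau)\;a\,|\,z^{a_{\tau(1)}}|\cdots|z^{a_{\tau(q)}}|\,b .$$
Now $v_t(z^a)=\zeta^a$ plus terms of higher weight, and the simplex has volume $1/q!$. The image of this cycle under $I$ therefore has leading term $a\otimes b\,\zeta^{a_1}\cdots\zeta^{a_q}$. Hence $I$ is an isomorphism on every cohomology sheaf. Shifting by $c$ proves the theorem. ∎
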